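# The Lorentzian Atiyah–Patodi–Singer index theorem without a spectral gap or a product structure at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman proved that the Lorentzian Dirac operator on a spatially non-compact spacetime is Fredholm under Atiyah–Patodi–Singer (APS) boundary conditions, provided that the potential grows at infinity and all data are independent of time outside a compact set. We prove an index theorem that needs neither assumption. It covers growing potentials with non-decaying time dependence, bounded Callias potentials, and the massless Dirac operator on asymptotically flat spacetimes, where the boundary operators have spectrum $\mathbb R$. The index is given by a generalized spectral flow and equals the index of the Wick-rotated problem. For compactly supported time dependence we prove an APS formula, still without a spectral gap.

## 1. Introduction

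### 1.1 Known results

Bär and Strohmaier [BS1] proved that the Dirac operator on a globally hyperbolic spacetime with compact Cauchy surface is Fredholm under APS conditions, and that its index is given by the APS formula. For compact Cauchy surfaces there are now local [BS2], infinite-time [SW, Am] and equivariant [IR] versions.

The following is known beyond the compact case.

* Braverman [Br] treats strongly Callias operators, whose boundary operators have discrete spectrum. All data must be a product outside a compact set. He proves the Fredholm property, equality with the index of the Wick rotation, and a formula involving a relative eta invariant.
* Damaschke [Da] treats Galois coverings of compact Cauchy surfaces, using a von Neumann index.
* Van den Dungen and Ronge [DR] consider $\partial_t-iA(t)$ for a strongly $C^1$ family of self-adjoint Fredholm operators. They prove that the index is the spectral flow, *assuming* that the APS problem is Fredholm on every interval $[0,t]$. They show that this assumption can fail.
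* Earlier, Matsui [Ma] and Bunke–Hirschmann [BH] studied time-dependent gauge fields. They computed the index of the scattering operator on the positive subspace of one fixed reference Hamiltonian.

### 1.2 Setting

Let $M=[0,1]\times\Sigma$ carry the metric $-N^2dt^2+g_t$, where $\dim\Sigma=n$ and the $g_t$ are complete and uniformly equivalent. In the notation of [BS1, Br], the chiral Dirac operator with a self-adjoint potential is
$$\mathcal D^+=-\beta\left(\nabla_\nu+i\mathcal A_t-\tfrac n2H_t\right).$$
The connection $\nabla_\nu+\frac12\beta\gamma(\operatorname{grad}_{g_t}\log N)$ along the $t$-lines preserves the positive scalar product. Its parallel transport, multiplied by $(d\mathrm{vol}_t/d\mathrm{vol}_0)^{1/2}$, identifies the $L^2$-spaces of all slices with one space $\mathcal H=L^2(\Sigma,S)$. It turns $N\beta\mathcal D^+$ and its Wick rotation into
$$D=\partial_t-iN^{1/2}\mathcal A_tN^{1/2},\qquad \check D=\partial_t+N^{1/2}\mathcal A_tN^{1/2}$$
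(compare [DR, IR]).

We start from these operators. Thus $\mathcal A_t$ is **any** smooth family of formally self-adjoint first-order operators on a Hermitian bundle $S$ such that $\mathcal A_t^2$ has principal symbol $|\xi|^2_{g_t}$. Each $\mathcal A_t$ is essentially self-adjoint on $C_c^\infty$ [Ch]. Put $h_t=\dim\ker_{L^2}\mathcal A_t$. The APS conditions are
$$1_{[0,\infty)}(\mathcal A_0)u(0)=0,\qquad 1_{(-\infty,0]}(\mathcal A_1)u(1)=0.\tag{1}$$

The operator $D_{APS}$ acts on all $u\in C([0,1],\mathcal H)$ that satisfy $Du\in L^2([0,1],\mathcal H)$ and (1). This is the finite energy space of [BS1, Br]. The operator $\check D_{APS}$ acts on all $u\in L^2([0,1],\operatorname{Dom}|\mathcal A_0|^{1/2})$ that satisfy $\check Du\in L^2([0,1],\mathcal H)$ and (1). Both domains carry their graph norms, and both operators map to $L^2([0,1],\mathcal H)$.

Fix a bounded continuous weight $w:\Sigma\to(0,\infty)$, which may tend to zero at infinity. For sections $u$, operators $V$ and functions $f$, put
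$$\|u\|_W=\|\mathcal A_0u\|+\|wu\|,\qquad \|V\|_W=\sup_{0\ne u\in C_c^\infty}\frac{\|Vu\|}{\|u\|_W},\qquad |f|_w=|f|+\frac{|df|}{w}.$$
Our hypotheses are as follows.

* **(H1) Regularity.** The path $t\mapsto\mathcal A_t$ is $C^1$ for $\|\cdot\|_W$, and $t\mapsto\log N_t$ is $C^1$ for the norm $\sup|\cdot|_w$.
* **(H2) Hardy inequality at infinity.** There are a compact set $K$ and a constant $C$ such that $\|u\|_W\le C(\|\mathcal A_tu\|+\|u\|_{L^2(K)})$ for all $t$ and all $u\in C_c^\infty$.
* **(H3) No zero resonance.** If $\mathcal A_0u=0$ and $wu\in L^2$, then $u\in L^2$.
* **(H4) Behaviour at infinity.** Either $\mathcal A_0$ has compact resolvent, or for each $t$ we have $|\log N_t|_w\to0$ at infinity and $\|1_{\Sigma\setminus K'}\dot{\mathcal A}_t\|_W\to0$ as the compact set $K'$ exhausts $\Sigma$.

Conditions (H2) and (H3) are modelled on Carron's non-parabolicity at infinity [Ca].

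### 1.3 New results

**Theorem 1.** *Under (H1)–(H4), the operators $D_{APS}$ and $\check D_{APS}$ are Fredholm, and*
$$\operatorname{ind}D_{APS}=\operatorname{ind}\check D_{APS}=\operatorname{sf}(\mathcal A)-h_1 .$$

The integer $\operatorname{sf}(\mathcal A)$ is defined in §2. It counts $L^2$ zero modes with signs, even when they are embedded in the essential spectrum. If the $\mathcal A_t$ are Fredholm, it is the usual spectral flow.

Braverman's hypotheses imply (H1)–(H4) with $w=1$. Theorem 1 also covers three further classes, described precisely in §6.

1. **Growing potentials.** The metric, lapse, connection and potential may depend on time on all of $\Sigma$, with no decay. Expanding universes are an example.
2. **Bounded Callias potentials**, such as a mass term. The time dependence may decay arbitrarily slowly.
3. **Asymptotically flat spacetimes with $n\ge3$.** No potential is needed. Here $0$ lies in the essential spectrum of every $\mathcal A_t$, so this class is also outside the framework of [DR].

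To my knowledge, the Fredholm property was not known for any of these classes, apart from special cases covered by [Br, Ma, BH].

**Theorem 2.** *Assume in addition that $\mathcal A_t=\mathcal A_0$ outside a compact set $K$. Then the improper integral*
$$\frac1{\sqrt\pi}\int_\varepsilon^\infty s^{-1/2}\operatorname{Tr}\left(\mathcal A_1e^{-s\mathcal A_1^2}-\mathcal A_0e^{-s\mathcal A_0^2}\right)ds$$
*converges. It has an asymptotic expansion in powers of $\varepsilon^{1/2}$ as $\varepsilon\to0$; let $\eta_{\rm rel}$ be the constant term. Let $\alpha(t,x)$ be the constant term in the local small-$s$ expansion of $\sqrt{s/\pi}\operatorname{tr}(\dot{\mathcal A}_te^{-s\mathcal A_t^2})(x,x)$. Then*
$$\operatorname{ind}D_{APS}=\int_{[0,1]\times K}\alpha+\frac{\eta_{\rm rel}-h_0-h_1}{2}.$$
*For a twisted spin Dirac operator without potential, with product data outside $K$, the local term equals $\int_M\hat A\wedge\operatorname{ch}$ plus the boundary transgression term of [BS1].*

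For operators with a spectral gap, such relative eta invariants and their relation to spectral flow were studied by Shi [Sh]. We claim an eta formula only for compactly supported time dependence. In §6 we show that Theorem 1 fails if either (H3) or (H4) is deleted.

The Fredholm property is proved without Fourier integral operators. We show directly that the spectral projection, transported by the evolution, has derivative zero in the Calkin algebra. The commutator device behind this comes from adiabatic theory [ASY].

## 2. Spectral projections without a gap

We write $\equiv$ for equality modulo compact operators. For orthogonal projections $P\equiv Q$, put
$$\operatorname{ind}(P,Q)=\dim(\operatorname{Ran}P\cap\ker Q)-\dim(\ker P\cap\operatorname{Ran}Q).$$
This is the Fredholm index of $Q:\operatorname{Ran}P\to\operatorname{Ran}Q$. It is additive. It vanishes if $P$ and $Q$ are joined by a norm-continuous path of projections that is constant modulo compacts [ASS]. We write
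$$P(A)=1_{(-\infty,0)}(A),\qquad \Xi(A,B)=\operatorname{ind}(P(A),P(B)).$$

In §§2–3, $\Lambda\ge0$ is an injective self-adjoint operator with domain $\mathcal W$ in a separable Hilbert space $\mathcal H$. **Its inverse may be unbounded.** Let $\mathscr S$ be the real Banach space of symmetric operators $V:\mathcal W\to\mathcal H$ for which $V\Lambda^{-1}$ is bounded, with norm $\|V\Lambda^{-1}\|$. Densely defined bounded operators are extended by continuity.

The Heinz–Kato inequality [Ka] gives
$$|\langle u,Vv\rangle|\le\|V\Lambda^{-1}\|\,\|\Lambda^{1/2}u\|\,\|\Lambda^{1/2}v\|\qquad(u,v\in\mathcal W).\tag{2}$$

Call $A\in\mathscr S$ **admissible** if it is self-adjoint and $A\Lambda^{-1}$ is Fredholm of index zero. Call it **regular** if, moreover, $A\Lambda^{-1}$ is invertible. We use the following facts.

* The cokernel of $A\Lambda^{-1}$ is $\ker A$. Hence an admissible operator has finite-dimensional kernel, and it is regular if and only if it is injective.
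* The regular operators form an open set, by the Kato–Rellich theorem.
* If $B$ is regular, the norms $\|Bu\|$ and $\|\Lambda u\|$ are equivalent. Hence $\operatorname{Ran}B=\operatorname{Ran}\Lambda$, and $|B|$ may replace $\Lambda$ in all of the above.
* Let $A$ be admissible and $m=\dim\ker A$. Choose $k:\mathbb C^m\to\operatorname{Ran}\Lambda$ with $k^*|_{\ker A}$ bijective. Then $A+kk^*$ is regular. Indeed, pairing $(A+kk^*)u=0$ with $\ker A$ gives $k^*u=0$, hence $Au=0$, hence $u=0$.

For a regular $B$ we write $F=\operatorname{sgn}B$, $L=|B|$ and $V^\circ=V-FVF$.

**Lemma 3.** *The map $B\mapsto\operatorname{sgn}B$ is real analytic from the regular operators to the bounded operators. Its derivative in the direction $V$ is the weak integral*
$$X=dF(V)=-\frac1\pi\int_{\mathbb R}(B-iy)^{-1}V(B-iy)^{-1}\,dy .$$
*It satisfies $FX+XF=0$, and $LX+XL=V^\circ$ on $\mathcal W$.*

*Proof.* Put $R=(B-iy)^{-1}$. Then $F$ is the strong limit of $\frac1\pi\int_{\varepsilon<|y|<1/\varepsilon}R\,dy$. If $\|VL^{-1}\|<1$, then
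$$(B+V-iy)^{-1}-R=\sum_{j\ge1}(-1)^jR(VR)^j.$$
By (2), applied with $L$, and the bound $\|LR\|\le1$,
$$|\langle u,R(VR)^jv\rangle|\le\|VL^{-1}\|^j\,\|L^{1/2}R^*u\|\,\|L^{1/2}Rv\|.$$
The spectral theorem gives $\int\|L^{1/2}Rv\|^2dy=\pi\|v\|^2$. So the $j$-th term integrates to an operator of norm at most $\pi\|VL^{-1}\|^j$. This proves analyticity and the formula for $X$.

Differentiating $F^2=1$ gives $FX+XF=0$. Differentiating $\langle Bu,Fv\rangle=\langle Fu,Bv\rangle$ gives $BX-XB=FV-VF$ on $\mathcal W$. Multiplying on the left by $F$ gives the last identity. ∎

The next lemma is a version of Pushnitski's Birman–Schwinger principle on the essential spectrum [Pu]. We give a direct proof.

**Lemma 4.** *Let $B$ be regular, let $k:\mathbb C^m\to\operatorname{Ran}\Lambda$ be linear, and put $A=B-kk^*$ and $T=k^*B^{-1}k$. Let $p$ be the number of eigenvalues of $T$ greater than $1$, and let $q=\dim\ker(1-T)$. Then*
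$$P(A)\equiv P(B),\qquad \Xi(A,B)=p,\qquad \ker A=B^{-1}k\ker(1-T),\qquad\dim\ker A=q.$$

*Proof.* The statements about the kernel follow by writing $Au=0$ as $u=B^{-1}kk^*u$.

*Step 1: compactness.* The operator $E=1_{[0,\infty)}(A)P(B)$ satisfies
$$|A|E+EL=G:=-1_{[0,\infty)}(A)\,kk^*P(B)\quad\text{on }\mathcal W.$$
On the Hilbert space of Hilbert–Schmidt operators, let $a$ be left multiplication by $|A|$ and $b$ right multiplication by $L$. These are commuting non-negative self-adjoint operators, and $b$ is injective.

Since $k$ takes values in $\operatorname{Ran}L$, we have $G=bG'$ with $G'$ of finite rank. Hence $E'=b(a+b)^{-1}G'$ lies in $\operatorname{Dom}a\cap\operatorname{Dom}b$ and solves the same equation as $E$. The operator $e^{-s|A|}(E-E')e^{-sL}$ is therefore constant in $s$. It tends strongly to zero as $s\to\infty$, so $E=E'$.

Thus $E$ is Hilbert–Schmidt and maps $\mathcal H$ into $\mathcal W$. The same argument applies to $1_{(-\infty,0]}(A)(1-P(B))$. It follows that $P(A)\equiv P(B)$.

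*Step 2: if $\dim\ker A=m$, then $\Xi(A,B)=0$.* By Step 1, the two intersections considered next lie in $\mathcal W$.

A non-zero $u\in\ker P(A)\cap\operatorname{Ran}P(B)$ would give $0\le\langle u,Au\rangle\le\langle u,Bu\rangle<0$. Hence $\Xi(A,B)\ge0$.

A non-zero $u\in\operatorname{Ran}1_{(-\infty,0]}(A)\cap\ker P(B)$ with $k^*u=0$ would give $0\ge\langle u,Au\rangle=\langle u,Bu\rangle>0$. So this intersection has dimension at most $m$, and
$$\Xi(A,B)+m=\operatorname{ind}(1_{(-\infty,0]}(A),P(B))\le m.$$
This proves the claim. Applying it to the negatives of the operators gives a second statement: if $B'$ is regular, $k'$ is defined on $\mathbb C^m$, and $A'=B'+k'k'^*$ has $m$-dimensional kernel, then $\Xi(B',A')=m$.

*Step 3: the general case.* Diagonalize $T$, with eigenvalues $\mu_l$, and let $k_l$ be the corresponding columns of $k$. The kernel of $B-\sum\tau_lk_lk_l^*$ has dimension $\#\{l:\tau_l\mu_l=1\}$. We move from $\tau=0$ to $\tau=(1,\dots,1)$ in four stages and record $\Xi(\text{end},\text{start})$ for each.

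1. Raise the $\tau_l$ with $\mu_l<1$ to $1$. The path is regular, so it contributes $0$ by Lemma 3 and Step 1.
2. Raise those with $\mu_l>1$ to $1/\mu_l$. This contributes $0$ by Step 2.
3. Raise the same $\tau_l$ to $1$. This contributes $p$ by the second statement of Step 2.
4. Raise those with $\mu_l=1$ to $1$. This contributes $0$ by Step 2.

Additivity gives $\Xi(A,B)=p$. ∎

### Spectral flow

By (2), $\hat V=\Lambda^{-1/2}V\Lambda^{-1/2}$ is bounded and self-adjoint, and it depends continuously on $V\in\mathscr S$. If $B$ is regular, then $J=L^{1/2}\Lambda^{-1/2}$ is bounded and invertible, by operator monotonicity of the square root. Hence $\hat B=J^*FJ$ is invertible. It follows that $\hat A$ is Fredholm for every admissible $A$.

For a continuous admissible path we **define**
$$\operatorname{sf}(A):=\operatorname{sf}(\hat A).$$
The right side is the classical spectral flow [Ph], with $0$ counted as positive. In particular, $\operatorname{sf}$ is additive and homotopy invariant.

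By compactness of $[0,1]$, there are a partition $0=t_0<\dots<t_\ell=1$ and maps $k_j$ such that
$$B_j(t)=A(t)+k_jk_j^*\quad\text{is regular for }t\in I_j=[t_{j-1},t_j].$$
We call this a *regularization* of the path. We claim that
$$\operatorname{sf}(A)=\sum_{j=1}^{\ell}\Big(\Xi(A,B_j)\big|_{t_{j-1}}-\Xi(A,B_j)\big|_{t_j}\Big).\tag{3}$$

With hats on all operators, (3) is standard. The classical flow is homotopy invariant, vanishes on invertible paths, and equals $\Xi(\text{start},\text{end})$ along a path of finite-rank perturbations [Le, Theorem 3.6].

To remove the hats, put $\hat k=\Lambda^{-1/2}k$. Then $\hat B^{-1}\hat k=\Lambda^{1/2}B^{-1}k$, so $\hat k^*\hat B^{-1}\hat k=k^*B^{-1}k$. Lemma 4, used once with $\Lambda$ and once with the identity in place of $\Lambda$, gives $\Xi(A,B)=\Xi(\hat A,\hat B)$. This proves (3).

The same comparison gives $\ker\hat A=\Lambda^{1/2}\ker A$. So for a $C^1$ path with injective endpoints and non-degenerate crossings, $\operatorname{sf}(A)$ is the sum of the signatures of the forms $\langle\psi,\dot A(t)\psi\rangle$ on $\ker A(t)$. If the $A(t)$ are themselves Fredholm, the $B_j(t)$ are invertible, and (3) also computes the usual spectral flow of $A$.

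## 3. The abstract index theorem

We say that $V\in\mathscr S$ satisfies **(C)** if
$$(1+\Lambda)^{-1}V\Lambda^{-1}\ \text{ is compact.}$$
This does not require $V$ to be relatively compact. The distinction matters, because $\dot{\mathcal A}_t$ has order one whenever the metric depends on time.

**Lemma 5.** *Let $B$ be regular, let $V$ satisfy (C), and put $X=dF(V)$.*

*(a) The operator $X_s=e^{-sL}Xe^{-sL}$ is compact for every $s>0$.*

*(b) There is a compact self-adjoint $Z$ such that $\Lambda Z$ is bounded and $i[Z,B]=X-X_1$.*

*Proof.* (a) We have $X_s=dF(V_s)$, where $V_s=e^{-sL}Ve^{-sL}$. The operator $V_sL^{-1}$ is compact by (C). The projections $E_l=1_{[1/l,l]}(L)$ tend strongly to $1$, so $E_lV_sE_l\to V_s$ in $\mathscr S$. For $E_lV_sE_l$, the integral in Lemma 3 is a norm-convergent integral of compact operators. Hence $X_s$ is a norm limit of compact operators.

(b) By Lemma 3,
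$$-\partial_sX_s=LX_s+X_sL=e^{-sL}V^\circ e^{-sL}.\tag{4}$$
Put $Y=\int_0^1X_s\,ds$. This operator is compact and self-adjoint, and it anticommutes with $F$. By (4), $LY+YL=X-X_1$ weakly on $\mathcal W$. Integration by parts gives
$$Y=X_1+\int_0^1s\,e^{-sL}V^\circ e^{-sL}\,ds.$$
Since $\int_0^\infty s\|Le^{-sL}u\|^2ds=\frac14\|u\|^2$, the Cauchy–Schwarz inequality yields
$$|\langle Lu,(Y-X_1)v\rangle|\le\tfrac14\|V^\circ L^{-1}\|\,\|u\|\,\|v\|.$$
Thus $LY$ is bounded. The operator $Z=iFY$ is compact and self-adjoint, $\Lambda Z$ is bounded, and $i[Z,B]=LY+YL$. ∎

A $C^1$ path of self-adjoint operators in $\mathscr S$ has a strongly continuous unitary propagator $U(t)$, with $U(0)=1$ and $\dot U=iAU$ on $\mathcal W$. For $u\in\mathcal W$, the path $U(t)u$ is $C^1$ in $\mathcal H$ and continuous in the graph norm of $\mathcal W$. This is Kato's theorem [Pa, Ch. 5].

**Theorem 6.** *Let $A(t)$ be a $C^1$ path in $\mathscr S$ of admissible operators, and suppose that every $\dot A(t)$ satisfies (C). Put $\Pi(t)=U(t)^*P(A(t))U(t)$. Then $\Pi(t)\equiv\Pi(0)$ for all $t$, and*
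$$\operatorname{ind}(\Pi(0),\Pi(1))=\operatorname{sf}(A).$$

*Proof.* Take a regularization and work on one interval $I_j$, omitting the index $j$. Put $G(t)=U(t)^*F(t)U(t)$. Since $F$ commutes with $B=A+kk^*$,
$$G(t)-G(t_*)=\int_{t_*}^tU^*\big(\dot F-i[F,kk^*]\big)U\,dr.$$
Here and below we first differentiate weakly on $\mathcal W$; the resulting integrals are strong integrals of bounded operators. In particular, $G$ is norm continuous.

Fix $t_*$. Take the *time-independent* operators $Z$ and $X_1$ given by Lemma 5 for $B(t_*)$ and $V=\dot A(t_*)$. Since $B(r)Z=(B(r)\Lambda^{-1})(\Lambda Z)$, the commutator $[Z,B(r)]=(B(r)Z)^*-B(r)Z$ is bounded and norm continuous in $r$. Moreover,
$$\int_{t_*}^tU^*\,i[Z,B(r)-kk^*]\,U\,dr=U^*ZU\Big|_{t_*}^t\equiv0.$$
If $C(r)$ is a norm-continuous family of compact operators, then so is $U^*CU$, and its integral is compact. Therefore
$$G(t)-G(t_*)\equiv\int_{t_*}^tU^*\big(\dot F(r)-i[Z,B(r)]-X_1\big)U\,dr.$$
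The expression in parentheses is norm continuous and vanishes at $r=t_*$. So the right side has norm $o(|t-t_*|)$. Thus the image of $G$ in the Calkin algebra has derivative zero at every point, and it is constant.

Put $\Pi_j=\frac12(1-G)=U^*P(B_j)U$. We have shown that $\Pi_j$ is norm continuous and constant modulo compacts on $I_j$. Hence $\operatorname{ind}(\Pi_j(t_{j-1}),\Pi_j(t_j))=0$. By Lemma 4, $\Pi(t)\equiv\Pi_j(t)$, with relative index $\Xi(A(t),B_j(t))$. Additivity and (3) finish the proof. ∎

If $A(0)$ has compact resolvent, we may take $\Lambda=1+|A(0)|$, and then admissibility and (C) are automatic. So the Fredholm assumption of [DR] holds for *every* norm-$C^1$ family with compact resolvent.

The following lemma deals with the lapse function.

**Lemma 7.** *Let $A(t)$ be as in Theorem 6. Suppose that $\dot A=\phi A+A\phi$, where $\phi$ is bounded and self-adjoint, $\phi\mathcal W\subset\mathcal W$, and each $[A(t),\phi]$ is bounded. Then $P(A(0))\equiv P(A(1))$ and $\Xi(A(0),A(1))=\operatorname{sf}(A)$.*

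*Proof.* Take a regularization, fix $t$, and put $V=\dot A(t)$. Then $V^\circ=\phi^\circ B+B\phi^\circ$ up to a bounded operator. The operator
$$C_\phi=L\phi^\circ+\phi^\circ L=F[B,\phi]^\circ$$
is bounded, and
$$\phi^\circ=e^{-L}\phi^\circ e^{-L}+\int_0^1e^{-rL}C_\phi e^{-rL}\,dr.$$
Since $\|Le^{-(s+r)L}\|\le(s+r)^{-1}$, we get $\|Le^{-sL}\phi^\circ\|=O(|\log s|)$ as $s\to0$.

The norm of (4) is therefore integrable near $s=0$. So $X_s\to\dot F$ in norm, and $\dot F$ is compact by Lemma 5(a). Thus $P(B_j)$ is constant modulo compacts on $I_j$. The last paragraph of the preceding proof now applies with $U=1$. ∎

## 4. Proof of Theorem 1

### 4.1 Reduction to the abstract setting

By (H1) and (H2), the graph norms of the $\mathcal A_t$ are equivalent. So these operators are self-adjoint on a common domain $\mathcal W$, and the estimates in (H1) and (H2) extend to $\mathcal W$.

By local ellipticity and Rellich's lemma, sets bounded in $\|\cdot\|_W$ are precompact in $L^2_{\rm loc}$. Together with (H2), this shows that $h_0<\infty$. Choose $k:\mathbb C^{h_0}\to C_c^\infty$ with $k^*|_{\ker\mathcal A_0}$ bijective, and put $B_0=\mathcal A_0+kk^*$.

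We claim that $\|B_0u\|$ is equivalent to $\|u\|_W$. The upper bound is clear. If the lower bound fails, there is a sequence with $\|u_l\|_W=1$ and $B_0u_l\to0$. After passing to a subsequence, $u_l\to u$ in $L^2_{\rm loc}$. Then $\mathcal A_0u_l\to-kk^*u$ in $L^2$. By (H2), the sequence is Cauchy for $\|\cdot\|_W$, so $wu\in L^2$ and $u\ne0$.

Pairing $\mathcal A_0u_l$ with $\ker\mathcal A_0$ gives $k^*u=0$, and hence $\mathcal A_0u=0$. By (H3), $u\in L^2$, so $u\in\ker\mathcal A_0$. Now $k^*u=0$ forces $u=0$, a contradiction.

Put $\Lambda=|B_0|$. Then $C_c^\infty\subset\operatorname{Ran}\Lambda$, because $|\langle f,u\rangle|\le C_f\|\Lambda u\|$ for $f\in C_c^\infty$. The operator $1_K\Lambda^{-1}$ is compact, so (H2) shows that $\mathcal A_t\Lambda^{-1}$ is semi-Fredholm. Its index is independent of $t$ and is zero at $t=0$. Hence every $\mathcal A_t$ is admissible.

The $C^1$ functions with $\sup|f|_w<\infty$ form a Banach algebra. It acts boundedly on $\mathcal H$ and on $(\mathcal W,\|\cdot\|_W)$. Consequently
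$$A_{\theta,t}=N_t^{\theta/2}\mathcal A_tN_t^{\theta/2},\qquad(\theta,t)\in[0,1]^2,$$
is a $C^1$ family of admissible operators.

Both partial derivatives of this family satisfy (C). This is immediate if the resolvent is compact. Otherwise, each derivative $V$ is a sum of terms of the form
$$N^{\theta/2}\dot{\mathcal A}_tN^{\theta/2}\qquad\text{and}\qquad 2fA_{\theta,t}+N^\theta[\mathcal A_t,f],$$
where $f$ is a multiple of $\log N_t$ or of $\partial_t\log N_t$. The functions with $|f|_w\to0$ at infinity form a closed subspace, so (H1) and (H4) show that $f$ belongs to it. Thus $\|1_{\Sigma\setminus K'}V\Lambda^{-1}\|\to0$. Since $(1+\Lambda)^{-1}1_{K'}$ is compact, (C) follows.

Put $A(t)=A_{1,t}$, and let $U$ be its propagator. Apply Lemma 7 to the sides $t=0$ and $t=1$ of the square, with $\phi=\frac12\log N_t$. It gives $P(\mathcal A_t)\equiv P(A(t))$ for $t=0,1$. By homotopy invariance, it also gives
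$$\operatorname{sf}(\mathcal A)=\Xi(\mathcal A_0,A(0))+\operatorname{sf}(A)+\Xi(A(1),\mathcal A_1).\tag{5}$$

### 4.2 The Lorentzian operator

By Theorem 6 and (5), $P(\mathcal A_0)\equiv U(1)^*P(\mathcal A_1)U(1)$, with relative index $\operatorname{sf}(\mathcal A)$. Hence
$$Q_{--}=1_{(-\infty,0]}(\mathcal A_1)\,U(1):\operatorname{Ran}P(\mathcal A_0)\to\operatorname{Ran}1_{(-\infty,0]}(\mathcal A_1)$$
is Fredholm of index $\operatorname{sf}(\mathcal A)-h_1$.

We pass from $Q_{--}$ to $D_{APS}$ as in [BS1]. A solution $u\in C([0,1],\mathcal H)$ of $Du=f$ lies in $H^1([0,1],\mathcal W^*)$. Pairing it with $U(t)v$ for $v\in\mathcal W$ gives Duhamel's formula
$$u(t)=U(t)\Big(u(0)+\int_0^tU(r)^*f(r)\,dr\Big).$$
Conversely, this formula always defines a solution. So the domain of $D_{APS}$ is isomorphic to the space of pairs $(x,f)\in\operatorname{Ran}P(\mathcal A_0)\oplus L^2$ with $Q_{--}x+\mathcal Ef=0$, where
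$$\mathcal Ef=1_{(-\infty,0]}(\mathcal A_1)U(1)\int_0^1U(r)^*f(r)\,dr.$$
Thus $\ker D_{APS}\cong\ker Q_{--}$ and $\operatorname{Ran}D_{APS}=\mathcal E^{-1}(\operatorname{Ran}Q_{--})$. The map $\mathcal E$ is onto the target of $Q_{--}$. Hence $D_{APS}$ is Fredholm if and only if $Q_{--}$ is, and the indices agree.

### 4.3 The Riemannian operator

Put $\mathcal V=\operatorname{Dom}\Lambda^{1/2}=\operatorname{Dom}|\mathcal A_0|^{1/2}$ and
$$\mathbb W(I)=L^2(I,\mathcal V)\cap H^1(I,\mathcal V^*)\subset C(I,\mathcal H).$$
It suffices to treat $\check D$ as a map from the subspace (1) of $\mathbb W([0,1])$ to $L^2([0,1],\mathcal V^*)$. Indeed, restricting a Fredholm map to the preimage of the dense subspace $L^2([0,1],\mathcal H)$ changes neither its kernel nor the codimension of its range.

Take a regularization of $A$. Put $F_j=\operatorname{sgn}B_j$, $P_j^\pm=\frac12(1\pm F_j)$ and
$$\check D_j=\partial_t+B_j-\tfrac12\dot F_jF_j .$$
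The identity $F_j=(B_j+i)^{-1}F_j(B_j+i)$ shows that $F_j$ is a $C^1$ family of operators on $\mathcal W$. By interpolation and duality, it is also $C^1$ on $\mathcal V$ and on $\mathcal V^*$.

Conjugate by the unitary solution of $\dot\Omega=\frac12\dot F_jF_j\Omega$, $\Omega(t_{j-1})=1$. This makes $F_j$ constant and turns $\check D_j$ into $\partial_t\pm\Omega^*|B_j|\Omega$ on its two eigenspaces. Now use Lions' theorem [LM, Ch. 3]: for bounded, measurable, uniformly quasi-coercive forms, the parabolic initial value problem is uniquely solvable in $\mathbb W$ for data in $L^2(\mathcal V^*)\oplus\mathcal H$. Applied forwards and backwards in time, it shows that
$$u\mapsto\big(\check D_ju,\ (P_j^+u)(t_{j-1}),\ (P_j^-u)(t_j)\big)$$
is an isomorphism on $\mathbb W(I_j)$ that respects the splitting into $\pm$ parts.

On $\bigoplus_j\mathbb W(I_j)$, let $\mathcal T_0$ be the map with components
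$$\check D_ju_j,\qquad P_j^+(u_j-P^+_{j-1}u_{j-1})\big|_{t_{j-1}},\qquad P_j^-(P^-_{j+1}u_{j+1}-u_j)\big|_{t_j},$$
where the terms with $u_0$ and $u_{\ell+1}$ are omitted. This is an isomorphism: solve for the $+$ parts in increasing order of $j$, and for the $-$ parts in decreasing order.

Let $\mathcal T$ be the map with components
$$\check Du_j,\qquad x=1_{[0,\infty)}(\mathcal A_0)u_1(0),\qquad\delta_j=(u_{j+1}-u_j)(t_j),\qquad y=1_{(-\infty,0]}(\mathcal A_1)u_\ell(1),$$
where $1\le j<\ell$ in $\delta_j$. The map $u\mapsto(x,\delta,y)$ is onto, and its kernel is the APS domain. So it suffices to show that $\mathcal T$ is Fredholm and to find its index.

By Lemma 5(a), letting $s\to0$, the operator $\dot F_j:\mathcal V\to\mathcal V^*$ is compact. Hence $\check D-\check D_j$ is a norm-continuous family of compact operators $\mathcal V\to\mathcal V^*$. Such a family defines a compact map $\mathbb W(I_j)\to L^2(I_j,\mathcal V^*)$. To see this, approximate it by finite-rank families and use the compactness of $H^1(I_j)\subset L^2(I_j)$.

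At each $t_j$, all negative spectral projections involved agree modulo compacts. Therefore $\mathcal T_0\equiv\mathcal J\mathcal T$, where $\mathcal J$ is the identity on the first components and acts on the others by
$$x\mapsto P_1^+x,\qquad\delta_j\mapsto(P^+_{j+1}\delta_j,\,P_j^-\delta_j),\qquad y\mapsto-P_\ell^-y.$$
These maps are Fredholm, with indices
$$-\Xi(\mathcal A_0,B_1(0)),\qquad-\Xi(B_j(t_j),B_{j+1}(t_j)),\qquad h_1-\Xi(B_\ell(1),\mathcal A_1).$$
By (3) and (5), the indices sum to $h_1-\operatorname{sf}(\mathcal A)$. Since $\operatorname{ind}\mathcal T_0=0$, the map $\mathcal T$ is Fredholm of index $\operatorname{sf}(\mathcal A)-h_1$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use Getzler's one-form [Ge]. The new point is its large-time limit in the absence of a gap.

Regularize the path $\mathcal A_t$, choosing all $k_j$ with values in $C_c^\infty$. Enlarge $K$ to contain their supports. In this section $A$ ranges over the families $\mathcal A_t+\tau k_jk_j^*$, $(t,\tau)\in I_j\times[0,1]$. Let $\mathscr P$ be the class of sums of a differential operator with coefficients supported in $K$ and an operator with smooth kernel supported in $K\times K$.

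**Step 1: traces.** For every compact $K'$ and every $m\ge1$, local ellipticity gives a compact $K''$ such that, uniformly in the parameters,
$$\|u\|_{H^m(K')}\le C\big(\|A^mu\|+\|u\|_{L^2(K'')}\big).\tag{6}$$
For $V\in\mathscr P$, the operator $Ve^{-sA^2}$ therefore maps $\mathcal H$ boundedly to sections supported in $K$ of any Sobolev order. So $Ve^{-sA^2}$ and $e^{-sA^2}V$ are trace class. They depend continuously on the parameters and on $s>0$ in trace norm.

If $A$ and $A'$ are two members of a family, their squares have the same domain and $A'^2-A^2\in\mathscr P$. In Duhamel's formula
$$e^{-sA'^2}-e^{-sA^2}=-\int_0^se^{-rA'^2}(A'^2-A^2)e^{-(s-r)A^2}\,dr,$$
one of the two heat operators runs for time at least $s/2$. The integrand is thus bounded in trace norm. This remains true after multiplication by $A'$, because $A'(A'^2-A^2)\in\mathscr P$. Hence $A'e^{-sA'^2}-Ae^{-sA^2}$ is trace class, and we may differentiate under the trace. Cyclicity gives
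$$\partial_t\operatorname{Tr}\big(\mathcal A_te^{-s\mathcal A_t^2}-\mathcal A_0e^{-s\mathcal A_0^2}\big)=\operatorname{Tr}\big(\dot{\mathcal A}_t(1-2s\mathcal A_t^2)e^{-s\mathcal A_t^2}\big).\tag{7}$$

Define the one-form
$$\omega_s=\sqrt{s/\pi}\,\operatorname{Tr}\big(dA\,e^{-sA^2}\big).$$
It is closed, because
$$\int_0^s\operatorname{Tr}\big(Ve^{-rA^2}(AV'+V'A)e^{-(s-r)A^2}\big)\,dr$$
is symmetric in $V$ and $V'$. Let $\mathcal I(s)$ be the integral of $\omega_s$ along the path $\mathcal A_t$. By (7),
$$\mathcal I'(s)=\frac1{2\sqrt{\pi s}}\operatorname{Tr}\big(\mathcal A_1e^{-s\mathcal A_1^2}-\mathcal A_0e^{-s\mathcal A_0^2}\big).\tag{8}$$
On a complete manifold the usual local heat expansion holds uniformly on compact sets, by finite propagation speed. So $\mathcal I(s)$ has an expansion in powers of $s^{1/2}$ as $s\to0$, with constant term $\int\alpha$.

**Step 2: regular paths.** For $B=B_j(t)$ we have $\|u\|_{L^2(K'')}\le C\|u\|_W\le C'\|Bu\|$. By (6), the map $e^{-sB^2/2}:\mathcal H\to H^m(K')$ has norm $O(s^{-1/2})$ as $s\to\infty$, for every $m$.

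Let $\chi$ be a compactly supported cut-off equal to $1$ on $K$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Then
$$|\operatorname{Tr}(\dot Be^{-sB^2})|\le\|\dot Be^{-sB^2/2}\|_2\,\|\chi e^{-sB^2/2}\|_2=O(s^{-1}).$$
Hence the integral of $\omega_s$ along $B_j$ tends to zero.

**Step 3: finite-rank segments.** Let $A=B-kk^*$ and $T,p,q$ be as in Lemma 4. We show that the integral of $\omega_s$ along the segment from $A$ to $B$ tends to $p+q/2$.

Krein's spectral shift function $\xi\in L^1(\mathbb R)$ of this pair satisfies $0\le\xi\le m$ and
$$\det\Gamma(z)=\exp\Big(-\int\frac{\xi(\lambda)}{\lambda-z}\,d\lambda\Big),\qquad\Gamma(z)=1-k^*(B-z)^{-1}k,$$
for $\operatorname{Im}z>0$ [Ya, Ch. 8]. The Birman–Solomyak formula [BiS] states that $\int_0^1\operatorname{Tr}(kk^*f(A+\tau kk^*))\,d\tau=\int f\xi\,d\lambda$ for bounded continuous $f$. Thus
$$\int_A^B\omega_s=\frac1{\sqrt\pi}\int e^{-\lambda^2}\xi(\lambda/\sqrt s)\,d\lambda.\tag{9}$$

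Since $\operatorname{Im}\Gamma(z)\le0$ and $\det\Gamma(z)\ne0$, the eigenvalues of $\Gamma(z)$ have arguments in $[-\pi,0]$. By continuity from $z=i\infty$, these arguments sum to $-\operatorname{Im}\int\xi(\lambda)(\lambda-z)^{-1}d\lambda$.

Put $\psi=B^{-1}k$ and $z=\varepsilon\zeta$, with $\operatorname{Im}\zeta>0$ fixed. As $\varepsilon\downarrow0$, the operator $B(B-z)^{-1}$ tends strongly to $1$. Therefore
$$\Gamma(z)=1-T-z\,\psi^*B(B-z)^{-1}\psi=1-T-z\,\psi^*\psi+o(\varepsilon).$$
The form $\psi^*\psi$ is positive definite on $\ker(1-T)$, because $T=k^*\psi$. By first-order perturbation theory for matrices, $p$ of the arguments tend to $-\pi$, $q$ of them tend to $\arg\zeta-\pi$, and the others tend to $0$.

So the Poisson integral of $\xi(\varepsilon\,\cdot)$ at $\zeta$ tends to $p+q(1-\arg\zeta/\pi)$. This is the Poisson integral of $p+q1_{(0,\infty)}$. The Poisson kernels span a dense subspace of $L^1(\mathbb R)$ and $\xi$ is bounded. Hence $\xi(\varepsilon\,\cdot)\to p+q1_{(0,\infty)}$ weak-$*$ in $L^\infty$, and (9) tends to
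$$p+q/2=\Xi(A,B)+\tfrac12\dim\ker A.$$

**Step 4: conclusion.** Integrate the closed form $\omega_s$ around each rectangle $I_j\times[0,1]$. Steps 2 and 3, together with (3), give
$$\lim_{s\to\infty}\mathcal I(s)=\operatorname{sf}(\mathcal A)+\tfrac12(h_0-h_1).$$
By (8), the integral in Theorem 2 equals $2(\mathcal I(\infty)-\mathcal I(\varepsilon))$. It therefore converges, has the stated expansion, and
$$\tfrac12\eta_{\rm rel}=\operatorname{sf}(\mathcal A)+\tfrac12(h_0-h_1)-\int\alpha.$$
Theorem 1 now gives the index formula.

For the last assertion, double a compact smooth neighbourhood of $K$. Extend the spin structure and the twisting bundle to the double, with product data outside $K$. Neither $\int\alpha$ nor the local terms of [BS1] change, since their integrands vanish where the data are a product. On the closed double, $\eta_{\rm rel}=\eta(\mathcal A_1)-\eta(\mathcal A_0)$. Comparing our formula there with the twisted index formula of [BS1] identifies the local terms. ∎

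## 6. Examples and counterexamples

### 6.1 Callias operators

Suppose that $\mathcal A_t=\mathcal A_0$ and $N=1$ outside a compact set. By local ellipticity, (H1) and (H4) then hold, and (H2) needs to be checked only at $t=0$. For $w=1$, (H3) is vacuous. Also (H2) holds if $\mathcal A_0^2\ge c>0$ on sections supported outside a compact set. This includes the setting of [Br].

More generally, write $\mathcal A_t=a_t\cdot\nabla+b_t$ with a fixed Hermitian connection $\nabla$. Suppose that, for some continuous $\rho\ge1$, we have the Callias estimate
$$\|\nabla u\|+\|\rho u\|\le C\big(\|\mathcal A_tu\|+\|u\|_{L^2(K)}\big).$$
Suppose also that $a_t$, $b_t/\rho$, $\log N$ and $d\log N$ are bounded, together with their first two time derivatives. Then (H1)–(H3) hold with $w=1$.

* If $\rho\to\infty$, the resolvent is compact, and Theorem 1 applies with no further condition.
* For general $\rho$, it suffices that $\dot a_t$, $\dot b_t/\rho$, $\log N_t$ and $d\log N_t$ tend to zero at infinity, at any rate.

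For example, take the metric $-dt^2+R(t)^2dx^2$ and a potential $\Phi_t$ that anticommutes with Clifford multiplication. The Callias estimate follows by squaring $\mathcal A_t$, provided that $\Phi_t^2\ge c\rho^2$ near infinity and $|\nabla\Phi_t|=o(\rho^2)$.

### 6.2 Asymptotically flat spacetimes

**Proposition 8.** *Let $n\ge3$. Suppose that, outside a compact set, $\Sigma$ is a finite union of exteriors of balls in $\mathbb R^n$. On each end, identify sections isometrically with vector-valued functions in Euclidean $L^2$, and suppose that*
$$\mathcal A_t=\mathcal A_E+e_t\cdot\partial+b_t,$$
*where $\mathcal A_E$ is a constant-coefficient Dirac operator with $\mathcal A_E^2=-\Delta$. Assume that $e_t$, $rb_t$, $\log N$, $r\,d\log N$ and their first two time derivatives tend to zero as $r=|x|\to\infty$, uniformly in $t$. Then (H1)–(H4) hold, with $w=1/r$ on the ends.*

*Proof.* Hardy's inequality $\|u/r\|\le\frac2{n-2}\|\partial u\|$ gives $\|\mathcal A_tu\|\ge\frac12\|\partial u\|$ for $u$ supported far out. A cut-off and local ellipticity then give (H2). They also show that $\|u\|_W$ is equivalent to $\|\nabla u\|+\|wu\|$, where $\nabla=\partial$ on the ends. Now (H1) and (H4) follow from the assumptions on the coefficients.

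For (H3), work on one end. Let $\chi_R(x)=\chi(r/R)$ be a cut-off that vanishes for $r\le R$ and equals $1$ for $r\ge2R$. For large $R$, the symmetric elliptic operator $\tilde{\mathcal A}=\mathcal A_E+\chi_R(\mathcal A_0-\mathcal A_E)\chi_R$ on $\mathbb R^n$ satisfies
$$\|\varphi/r\|\le C\|\tilde{\mathcal A}\varphi\|\qquad(\varphi\in C_c^\infty(\mathbb R^n)).\tag{10}$$
Let $\mathcal A_0u=0$ and $wu\in L^2$. Then $f=\tilde{\mathcal A}(\chi_{2R}u)$ is smooth and compactly supported. By (10), the functional $\tilde{\mathcal A}\varphi\mapsto\langle f,\varphi\rangle$ is bounded. So $\tilde{\mathcal A}v=f$ for some $v\in L^2$, which is smooth by ellipticity.

The difference $z=\chi_{2R}u-v$ satisfies $\tilde{\mathcal A}z=0$ and $z/r\in L^2$. Applying (10) to $(1-\chi_{R'})z$ gives
$$\|z/r\|_{L^2(r<R')}\le C\|z/r\|_{L^2(R'<r<2R')}\longrightarrow0\qquad(R'\to\infty).$$
Hence $z=0$ and $u\in L^2$. ∎

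The index in this class can be non-zero. On $\mathbb R^3$, with $S=\mathbb C^2$ and $N=1$, let
$$\mathcal A_t=\mathcal A_E+\frac{2\kappa t}{1+|x|^2},\qquad \kappa>0,\quad\kappa\notin\tfrac32+\mathbb N_0.$$
Every $\mathcal A_t$ has spectrum $\mathbb R$. By conformal covariance, its $L^2$ zero modes correspond to eigenspinors of the round $S^3$ with eigenvalue $-\kappa t$. The negative eigenvalues on $S^3$ are $-(l+\frac32)$, $l\ge0$, with multiplicity $(l+1)(l+2)$. All crossing forms are positive definite, so
$$\operatorname{ind}D_{APS}=\sum_{0\le l<\kappa-3/2}(l+1)(l+2).$$

### 6.3 Neither (H3) nor (H4) can be deleted

In both examples $\Sigma=\mathbb R$ and $N=1$. By the argument in §4.2, it suffices to show that $Q_{--}$ is not Fredholm.

**Without (H3).** Let $\mathcal A_t=-i\partial_x+tV(x)$, with $V\in C_c^\infty$ real and $\int V=\pi$. For $w=(1+x^2)^{-1/2}$, conditions (H1), (H2) and (H4) hold, but the constants violate (H3).

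The operator $U(1)$ is a translation followed by multiplication by $e^{i\varphi}$, with $\varphi\in C_c^\infty$. Also $\mathcal A_1=e^{-i\Theta}\mathcal A_0e^{i\Theta}$, where $\Theta(x)=\int_{-\infty}^xV$. Up to unitary factors, $Q_{--}$ is therefore the Toeplitz operator with symbol $e^{i(\Theta+\varphi)}$. This symbol has the limits $1$ and $-1$ at the two ends of $\mathbb R$. A Toeplitz operator with piecewise continuous symbol is not Fredholm if the segment joining the two values at a jump contains $0$ [BöS, Ch. 2]. So $Q_{--}$ is not Fredholm.

**Without (H4).** Let $\sigma_j$ be the Pauli matrices. Put $\kappa=2t-1$, $\vartheta=\frac32t^2-t^3$, and
$$\mathcal A_t=-i\sigma_3\partial_x+\Phi(t),\qquad\Phi=\kappa\,e^{i\vartheta\sigma_2}\sigma_1e^{-i\vartheta\sigma_2}+\dot\vartheta\,\sigma_2 .$$
Then $\mathcal A_t^2\ge\kappa^2\cos^22\vartheta+\dot\vartheta^2>0$. So every $\mathcal A_t$ is invertible, and (H1)–(H3) hold with $w=1$.

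Let $\sigma_1e=e$, with $e\neq0$. At Fourier frequency zero, the evolution equation $\dot\psi=i\Phi\psi$ has the solution
$$\psi(t)=e^{i(t^2-t)}e^{i\vartheta\sigma_2}e.$$
It satisfies $\Phi(0)\psi(0)=-\psi(0)$ and $\Phi(1)\psi(1)=\psi(1)$. Thus $Q_{--}$ is a Fourier multiplier whose continuous symbol vanishes at frequency zero, and it is not Fredholm.
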